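\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\newcommand{\der}{\mathrm{der}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\let\ms\mathscr
\let\ol\overline

\title{A criterion for bigness in compatible systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

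\begin{abstract}
Snowden and Wiles showed that a strongly irreducible compatible system with coefficients in a Galois number field $E$ has big residual image above a set of primes of density $1/[E:\Q]$. We raise the density to one, as they expected, and remove the irreducibility hypothesis. In any compatible system, above a density one set of primes, the residual image is big if and only if the rank one spectral projectors of the $\ell$-adic image span the matrix algebra. After extension of scalars this condition follows from irreducibility when the component group is cyclic, and for no other component group. Under standard ramification hypotheses the criterion holds at all but finitely many of the residually absolutely irreducible places.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field, put $V=K^n$ and let $G$ be a subgroup of $\GL(V)$. If $\alpha \in K$ is a simple root of the characteristic polynomial of $g \in G$, there is a unique projection $e_{g,\alpha}$ of $V$ onto the $\alpha$-eigenline which commutes with $g$. We call it a \emph{simple projector} of $G$. When $K$ is finite of characteristic $\ell$, Clozel, Harris and Taylor \cite[Def.~2.5.1]{CHT} call $G$ \emph{big} provided that:
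\begin{itemize}
\item[(B1)] every quotient of $G$ which is an $\ell$-group is trivial;
\item[(B2)] $G$ acts absolutely irreducibly on $V$;
\item[(B3)] $H^1(G,\ad^{\circ}V)$ vanishes;
\item[(B4)] the simple projectors of $G$ span $\ad V=\End(V)$.
\end{itemize}
(See Proposition~\ref{elem-1} for the usual form of the last condition.) Bigness is the hypothesis on the residual image in their modularity lifting theorems. Note that (B4) makes sense over any field.

Call a representation \emph{strongly irreducible} if it is absolutely irreducible on every open subgroup. Snowden and Wiles \cite[Thm.~8.1]{SW} proved that a compatible system of strongly irreducible representations, with coefficients in a Galois number field $E$, has big residual images above a set of primes of density $1/[E:\Q]$. They expected density one to be possible. Our main theorem confirms this, and decides bigness in an arbitrary system.

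\begin{theorem}
\label{mainthm}
Let $F$ and $E$ be number fields and let $\rho_w:G_F \to \GL_n(E_w)$ be a compatible system, indexed by the places of $E$ above a set of primes of Dirichlet density one. There is a set of primes $P$ of density one such that, for every $w$ above $P$, the following are equivalent:
\begin{enumerate}
\item $\ol{\rho}_w(G_F)$ is a big subgroup of $\GL_n(k_w)$;
\item the subgroup $\rho_w(G_F)$ of $\GL_n(E_w)$ satisfies (B4).
\end{enumerate}
For such $w$, both hold if $\rho_w$ is strongly irreducible.
\end{theorem}

We write $k_w$ for the residue field, $\ol{\rho}_w$ for the semi-simplified reduction and $G_w$ for the Zariski closure of the image of $\rho_w$ over $\ol{E}_w$. Compatibility is meant in the weak sense of \cite{SW}, recalled in \S\ref{s:sys}. A more general statement, which covers all groups with Frobenii and also treats the subgroup $G_{F(\zeta_{\ell})}$, is given in \S\ref{s:main}.

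Our second theorem says exactly how far strong irreducibility can be relaxed in terms of the component group $G_w/G_w^{\circ}$.

\begin{theorem}
\label{cycthm}
In Theorem~\ref{mainthm} one can choose $P$ with the following further property: if $w$ lies above $P$, $\rho_w$ is absolutely irreducible and $G_w/G_w^{\circ}$ is cyclic, then $\ol{\rho}_w(G_F)$ is big over a finite extension of $k_w$.

Conversely, every non-cyclic finite group is the component group of a compatible system of absolutely irreducible representations, over some number field, none of whose residual images is big over any finite extension of the residue field.
\end{theorem}

One would like to replace ``density one'' by ``all but finitely many.'' For general groups with Frobenii this is false, even when every $\ol{\rho}_w$ is absolutely irreducible (Proposition~\ref{ex-2}). For the systems met in practice, residual reducibility is the only possible obstruction.

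\begin{theorem}
\label{aathm}
Let $\{\rho_w\}$ be an arithmetic compatible system over a global field. Then the conclusions of Theorem~\ref{mainthm} and of the first part of Theorem~\ref{cycthm} hold at all but finitely many of the places $w$ for which $\ol{\rho}_w$ is absolutely irreducible.
\end{theorem}

``Arithmetic'' means unramified and compatible outside a fixed finite set and, over a number field, crystalline with bounded weights; see \S\ref{s:sys}. It is expected that in such a system only finitely many absolutely irreducible $\rho_w$ lose this property on reduction. Over number fields this is open in general, and we do not prove it.

Several earlier results are close to ours. White \cite{Wh} extended the theorem of \cite{SW} to $m$-bigness. Barnet-Lamb \cite{BL} showed that for large $\ell$ an absolutely irreducible mod $\ell$ representation is big unless it is induced or has a tensor factor of bounded image. Patrikis, Snowden and Wiles \cite{PSW}, and in greater generality B\"ockle and Hui \cite{BH}, proved residual irreducibility at a density one set of primes in finitely ramified irreducible systems. By \cite{GHTT} this gives (B1)--(B3), and also adequacy, the weaker condition which has replaced bigness in many lifting theorems. It does not give (B4). The last sentence of Theorem~\ref{mainthm} should also be accessible by the methods of these papers. The main new content is the necessary and sufficient condition, which covers the induced and tensor product cases left aside in \cite{BL}.

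\subsection{Outline of proof}

The implication (1)$\Rightarrow$(2) is Hensel's lemma. There are two difficulties in the converse. A simple eigenvalue need not stay simple modulo $w$, and elements with a rational eigenvalue cannot be produced by Zariski density alone. We proceed as follows.
\begin{enumerate}
\item An ultraproduct $\Phi$ of residual images lies in a single, possibly disconnected, reductive group $G$ in characteristic zero. We show that it is Zariski dense, using either Larsen's theorem \cite{Lar} or the ramification hypotheses.
\item For each semi-simple $s \in \Phi$, the connected centralizer of $s$ has a rational Borel pair whose torus meets $\Phi$ in a dense subgroup.
\item Given an $\ell$-adic element with a simple rational eigenvalue, we apply (2) to its prime-to-$\ell$ part. A highest weight argument in the centralizer puts its projector in the span of the residual simple projectors.
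\end{enumerate}
Step (3) extends to centralizers the highest weight argument of \cite[\S 5]{SW}. Step (2) rests on Nori's ideas \cite{Nori}, in the pseudo-finite form due to Hrushovski and Pillay \cite{HP}. In step (1) the use of tame inertia goes back to Serre; compare Hui \cite{Hui} and Hui and Larsen \cite{HL}, who relate residual irreducibility to maximality of the image. A spanning condition on $\ell$-adic images similar to (B4) is used by Newton and Thorne \cite{NT}. Our arguments are not effective.

\subsection{Examples}

The automorphic systems of \cite[\S 1.2]{SW} now have big residual image above a density one set of primes, whatever their coefficient field.

Residual absolute irreducibility at almost all places is known for the following arithmetic systems of absolutely irreducible representations. For these, Theorem~\ref{aathm} leaves only finitely many exceptions.
\begin{itemize}
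\item All such systems over a function field, indexed by the places prime to the characteristic (Drinfeld; see \cite[Thm.~6.11]{BGP}).
\item The Tate modules of an abelian variety $A$ over a number field $F$ with $\End_F(A)=\Z$ (Faltings, Zarhin; see \cite[\S 5.4]{Zar}).
\item Systems over a number field in which the simple factors of the $G_w^{\circ}$ have type A, and inertia away from $\ell$ acts unipotently after a fixed finite extension \cite[Thm.~1.2]{Hui}.
\end{itemize}

The extension of $k_w$ in Theorem~\ref{cycthm} is needed: for a CM elliptic curve over $\Q$, condition (B4) over $\Q_{\ell}$ fails at the primes inert in the CM field.

\subsection{Notation and conventions}

Reductive groups may be disconnected. We write $G^{\circ}$ for the identity component, $G^{\der}$ for its derived group and $Z_G(s)$ for a centralizer. A \emph{Borel pair} is a Borel subgroup together with a maximal torus in it. The map $\ch:\GL_n \to \A^n$ is the characteristic polynomial, and the dimension of a subset of a variety is that of its closure. We fix $\ol{\Q} \supset E$ and embed it in each $\ol{E}_w$ over $E$. A property holds for \emph{most} indices if it holds on a member of the ultrafilter under discussion. The ultraproduct of the $X_i$ is written $X_*$.

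\section{Elementary properties of simple projectors}

In this section $G$ is a subgroup of $\GL_n(K)$, and $\ms{P}(G)$ denotes the $K$-span of its simple projectors. This is a $G$-submodule of $\ad V$, and $\ms{P}(K^{\times}G)=\ms{P}(G)$. Clearly (B4) persists when $G$ or $K$ is enlarged.

\begin{proposition}
\label{elem-1}
Condition (B4) holds if and only if every irreducible submodule of $\ad V$ contains an $f$ with $\tr(ef) \ne 0$ for some simple projector $e$. It implies (B2). If $K$ is finite of characteristic $\ell \ge 2n+2$, it implies that $G$ is big.
\end{proposition}

\begin{proof}
The orthogonal complement of $\ms{P}(G)$ for the trace pairing is a submodule, so it vanishes exactly when it contains no irreducible submodule. Since $e_{g,\alpha}$ is a polynomial in $g$, (B4) implies that $G$ spans $\End(V)$, whence (B2). Finally, by \cite[Thm.~9]{GHTT} a finite irreducible subgroup of $\GL_n(\ol{\F}_{\ell})$ with $\ell \ge 2n+2$ has $H^1(G,\ol{\F}_{\ell})=H^1(G,\ad^{\circ}V)=0$.
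\end{proof}

\begin{proposition}
\label{elem-2}
Let $K/\Q_{\ell}$ be finite and let $G \subset \GL_n(\ms{O}_K)$. If the semi-simplified reduction of $G$ satisfies (B4), then so does $G$.
\end{proposition}

\begin{proof}
The reduction is irreducible, so it equals its semi-simplification. A simple root of $\ch(\ol{g})$ in the residue field lifts to a simple root $\alpha \in \ms{O}_K$ of $\ch(g)$. Write $\ch(g)=(X-\alpha)q$. Then $e_{g,\alpha}=q(g)/q(\alpha)$ is integral and lifts the residual projector. Now apply Nakayama's lemma.
\end{proof}

\begin{proposition}
\label{elem-3}
If $K$ is algebraically closed and $H$ is the Zariski closure of $G$, then $\ms{P}(G)=\ms{P}(H(K))$.
\end{proposition}

\begin{proof}
The variety $Y$ of pairs $(h,\alpha)$, with $h \in H$ and $\alpha$ a simple root of $\ch(h)$, is \'etale over $H$. \'Etale maps are open, so the points above $G$ are dense in $Y$. The map $(h,\alpha) \mapsto e_{h,\alpha}$ is a morphism, and the result follows.
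\end{proof}

In particular, for an algebraic group over $\ol{\Q}$, condition (B4) does not depend on the algebraically closed field in which we take points.

\section{Background on reductive groups}

All fields in this section have characteristic zero. Except in Lemma~\ref{integral} they are algebraically closed.

\subsection{Highest weight vectors}

The following standard fact is, for $U=U'$, the characteristic zero form of \cite[Lem.~5.2]{SW}.

\begin{lemma}
\label{cell}
Let $U$ and $U'$ be irreducible representations of a connected reductive group $M$ with a given Borel pair. Let $v'$ be a highest weight vector of $U'$ and $v^*$ a lowest weight vector of $U^*$. Then $v' \otimes v^*$ generates the $M$-module $\Hom(U,U')$.
\end{lemma}

\begin{proof}
The lines through $v'$ and $v^*$ are fixed by opposite Borel subgroups $B$ and $B^-$. The $M$-orbit of the base point is dense in $M/B \times M/B^-$. Hence the submodule generated by $v' \otimes v^*$ contains $gv' \otimes hv^*$ for all $g,h \in M$.
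\end{proof}

\subsection{Subgroups of maximal rank}

\begin{proposition}
\label{maxrank}
Let $G \subset \GL(V)$ be reductive and let $H$ be a closed subgroup of the same rank which meets every component. Assume one of the following:
\begin{enumerate}
\item Every irreducible $G^{\circ}$-submodule of $V$ is irreducible under $H^{\circ}$.
\item $H$ is irreducible on $V$, and $\dim \ch(hH^{\circ})=\dim \ch(hG^{\circ})$ for all $h \in H$.
\end{enumerate}
Then $H=G$.
\end{proposition}

\begin{proof}
Assume (1). Then $H^{\circ}$ acts semi-simply on $V$ and so is reductive. Its center acts by scalars on each irreducible $G^{\circ}$-submodule, and therefore commutes with $G^{\circ}$. By the theorem of Borel and de Siebenthal \cite{BdS}, a connected reductive subgroup of maximal rank is the connected centralizer of its center. Thus $H^{\circ}=G^{\circ}$, and $H=G$.

We now show that (2) implies (1). Let $U$ be an irreducible $G^{\circ}$-submodule and write its isotypic component as $V_1=U \otimes N$. Let $G_1$ and $H_1$ be the stabilizers of $V_1$ in $G$ and $H$. An element $g \in G_1$ acts on $V_1$ as $a(g) \otimes b(g)$, with $a(g)$ determined up to a scalar. Since $H$ is irreducible on $V$, the group $H_1$ is irreducible on $V_1$. Thus no proper non-zero subspace of $U$ is stable under $a(H_1)$. By Clifford's theorem $H^{\circ}$ acts semi-simply, and $a(H_1)$ permutes the $H^{\circ}$-isotypic components of $U$ transitively.

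Suppose there is more than one such component. By Jordan's lemma on transitive groups, some $h \in H_1$ fixes none of them. Let
\[
f(g)=\tr(a(g)) \tr(a(g)^{-1})
\]
be the character of $G_1$ on $\End(U) \subset \End(V_1)$. Then $f$ vanishes on $hH^{\circ}$. Now $f(g)$ is a sum of $(\dim U)^2$ ratios of eigenvalues of $g$, so $f$ takes finitely many values on each fiber of $\ch$. The image of $hG^{\circ}$ under $(\ch,f)$ is therefore irreducible of dimension $\dim \ch(hG^{\circ})$. By (2), the image of $hH^{\circ}$ is dense in it. Hence $f$ vanishes on $hG^{\circ}$. But $G^{\circ}$ spans $\End(U)$, so neither $\tr(a(h)x)$ nor $\tr(x^{-1}a(h)^{-1})$ vanishes identically for $x$ in the irreducible variety $G^{\circ}$. This is a contradiction.

Thus $U$ is isotypic under $H^{\circ}$. As $H^{\circ}$ contains a maximal torus of $G^{\circ}$, and $U$ has a weight of multiplicity one, $U$ is irreducible under $H^{\circ}$.
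\end{proof}

\subsection{Finiteness and integrality}

\begin{lemma}
\label{finite}
Fix a subtorus $T$ of the diagonal torus and an integer $c$. There are finitely many subgroups of $\GL_n$ over $\ol{\Q}$ such that, over any algebraically closed extension of $\ol{\Q}$, every reductive subgroup with maximal torus $T$ and at most $c$ components is conjugate to one of them.
\end{lemma}

\begin{proof}
Let $G$ be such a subgroup and let $\chi_1,\ldots,\chi_n$ be the weights of $T$. The roots of $G^{\circ}$ are among the $\chi_i-\chi_j$. They determine the coroots, since the positive definite form $\sum \chi_i^2$ on cocharacters is invariant under the Weyl group. There are thus finitely many possible root data. The root datum and the $\chi_i$ determine $G^{\circ}$ up to conjugacy, so we may assume that $G^{\circ}$ is a fixed group over $\ol{\Q}$. Let $N$ be its normalizer. Then $G/G^{\circ}$ is a subgroup of $N/G^{\circ}$ of order at most $c$. The variety of homomorphisms from a finite group to $N/G^{\circ}$ has open conjugacy orbits, because $H^1$ with coefficients in the Lie algebra vanishes \cite{Weil}. So there are finitely many orbits, and each has a $\ol{\Q}$-point.
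\end{proof}

The next lemma goes back to Serre and Larsen for connected groups. See Cotner \cite{Cot} for disconnected ones.

\begin{lemma}
\label{integral}
Let $G \subset \GL_n$ be reductive over $\ol{\Q}$. For $\ell$ large and any embedding $\ol{\Q} \to \ol{\Q}_{\ell}$, every compact subgroup $\Gamma \subset G(\ol{\Q}_{\ell})$ with entries in a finite extension of $\Q_{\ell}$ is conjugate under $G(\ol{\Q}_{\ell})$ into $G(\ol{\Z}_{\ell})=G(\ol{\Q}_{\ell}) \cap \GL_n(\ol{\Z}_{\ell})$.
\end{lemma}

\begin{proof}
For $\ell$ large and $K/\Q_{\ell}$ a large enough finite extension, $G^{\circ}$ extends to a split reductive closed subgroup scheme of $\GL_n$ over $\ms{O}_K$, and each component of $G$ meets $\GL_n(\ms{O}_K)$. This model gives a hyperspecial point $o$ in the building of the adjoint group of $G^{\circ}$. The stabilizer of $o$ in $G(K)$ lies in $J=Z(\ol{\Q}_{\ell})G(\ol{\Z}_{\ell})$, where $Z$ is the connected center of $G^{\circ}$.

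By the Bruhat--Tits fixed point theorem, $\Gamma$ fixes the barycenter of a facet. After conjugation this point lies in the standard apartment, and differs from $o$ by a rational cocharacter. Over a ramified extension of $K$ it is a translate of $o$ by an element of the maximal torus. We may therefore assume $\Gamma \subset J$. Now $J$ acts by affine maps on the rational vector space
\[
J/G(\ol{\Z}_{\ell})=Z(\ol{\Q}_{\ell})/Z(\ol{\Z}_{\ell})=X_*(Z) \otimes \Q.
\]
The $\Gamma$-orbit of the origin is finite, by compactness. Its barycenter is a fixed point, and this gives the required conjugation.
\end{proof}

\section{Bigness for reductive groups}

This section contains the group theory behind the first part of Theorem~\ref{cycthm}.

\begin{proposition}
\label{cyclic}
Let $G \subset \GL(V)$ be an irreducible algebraic subgroup over an algebraically closed field of characteristic zero. If $G/G^{\circ}$ is cyclic then $G$ satisfies (B4).
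\end{proposition}

\begin{proof}
We may assume that $G$ contains the scalars. Choose a Borel pair $(B,T)$ of $G^{\circ}$ and an element $\sigma$ which normalizes it and generates $G/G^{\circ}$. A power of $\sigma$ lies in $T$. By Clifford theory for a cyclic quotient, $V=\bigoplus_{a \in \Z/m} V_a$, where the $V_a$ are pairwise non-isomorphic irreducible $G^{\circ}$-modules and $\sigma V_a=V_{a+1}$. After scaling $\sigma$ we can choose highest weight vectors $v_a \in V_a$ with $\sigma v_a=v_{a+1}$. Their weights $\lambda_a=\sigma^a\lambda_0$ are distinct. Let $v_a^* \in V_a^*$ be the lowest weight vector with $v_a^*(v_a)=1$. By Lemma~\ref{cell}, it suffices to show that $v_{a+d} \otimes v_a^* \in \ms{P}(G)$ for all $a$ and all $1 \le d \le m$.

Let $\pi$ be the operator on $X^*(T) \otimes \Q$ which averages over the powers of $\sigma^d$. Let $r$ be the size of the $\sigma$-orbit of $\pi\lambda_0$; it divides $d$ and $m$. Let $\pi'$ be the averaging operator for $\sigma^r$. Then $\pi'=\pi'\pi$, so $\pi'\lambda_b=\pi\lambda_b$ for all $b$. Let $S$ be the identity component of the centralizer of $\sigma^r$ in $T$. Two characters of $T$ agree on $S$ exactly when they have the same image under $\pi'$. Thus $\lambda_a$ and $\lambda_b$ agree on $S$ if and only if $a \equiv b \pmod r$.

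The sum of the positive coroots is a $\sigma$-invariant cocharacter of $S$. It has the same pairing with every $\lambda_b$, and a smaller pairing with every other weight of $V_b$. It follows that the $S$-weight space $W \subset V$ containing $v_a$ is spanned by the $v_b$ with $b \equiv a \pmod r$. The element $\sigma^r$ permutes this basis cyclically, so it has distinct eigenvalues on $W$. For general $t \in S$, the eigenvalues of $\sigma^r t$ on $W$ are therefore simple on $V$. If $p$ is the $S$-equivariant projection onto $W$, the corresponding projectors span the space of operators $q(\sigma^r)p$, with $q$ a polynomial. In particular $\ms{P}(G)$ contains
\[
\sigma^d p=\sum_{b \equiv a \ (\mathrm{mod}\ r)} v_{b+d} \otimes v_b^*.
\]
The terms of this sum have distinct $T$-weights. Indeed, if $\lambda_{b+d}-\lambda_b=\lambda_{c+d}-\lambda_c$ and $b \equiv c \pmod r$, then $\lambda_b-\lambda_c$ is fixed by $\sigma^d$, and so equals $\pi(\lambda_b-\lambda_c)=0$. Since $\ms{P}(G)$ is stable under $T$, it contains each term.
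\end{proof}

\section{Centralizers in ultraproducts of finite groups}
\label{s:ultra}

Fix an ultrafilter on a set of indices $i$. Let $k_i$ be finite fields of bounded degree over their prime fields $\F_{\ell_i}$, where $\ell_i \to \infty$ along the ultrafilter. Then $k_*$ has characteristic zero, and is a finite extension of the ultraproduct $\F_*$ of the $\F_{\ell_i}$. Let $\Phi \subset \GL_n(k_*)$ be an ultraproduct of subgroups $\Phi_i \subset \GL_n(k_i)$. We assume that $\Phi$ is absolutely irreducible and let $H$ be its Zariski closure, a reductive group. Our goal is the following result.

\begin{proposition}
\label{torus}
Let $s \in \Phi$ be semi-simple. Then $M=Z_H(s)^{\circ}$ has a Borel pair $(B,S)$ defined over $k_*$ such that $\Phi \cap S$ is Zariski dense in $S$.
\end{proposition}

Let $R$ be the Zariski closure of $\Phi$ in $\Res_{k_*/\F_*}\GL_n$. It is reductive, because $k_*^n$ is a semi-simple $\F_*[\Phi]$-module. Let $Z$ be the connected center of $R^{\circ}$. The first assertion below is a form of Nori's theorem; compare \cite{Nori, HP}.

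\begin{lemma}
\label{nori}
The group $\Phi$ contains a subgroup of finite index of $R^{\der}(\F_*)$, and $\Phi \cap Z$ is Zariski dense in $Z$.
\end{lemma}

\begin{proof}
For $u \in \Phi$ unipotent and $t \in \F_*$, the element $u^t=\sum_{j<n}\binom{t}{j}(u-1)^j$ lies in $\Phi$, as its components are powers of those of $u$. These one-parameter groups generate a connected normal $\F_*$-subgroup $A$ of $R^{\der}$, normalized by $R$. Put $a=\dim A$. Choosing one-parameter groups successively so as to raise the dimension of their product, we obtain a dominant map
\[
\A^a \to A, \qquad (t_1,\ldots,t_a) \mapsto u_1^{t_1}\cdots u_a^{t_a}.
\]
Off a hypersurface its fibers have bounded size. Choose representatives for the equations of $A$, giving groups $A_i$ over $\F_{\ell_i}$ for most $i$. Counting points, $N_i=\Phi_i \cap A_i(\F_{\ell_i})$ has at least $c\ell_i^a$ elements for a constant $c>0$. By Noether normalization for $A$, the group $A_i(\F_{\ell_i})$ has at most $c'\ell_i^a$ elements. Hence $\Phi \cap A$ has finite index in $A(\F_*)$.

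For most $i$, the subgroup $N_i$ is normal in $\Phi_i$ and contains its Sylow $\ell_i$-subgroups. By the Frattini argument and the Schur--Zassenhaus theorem, $\Phi_i/N_i$ is a quotient of a subgroup of $\Phi_i$ of order prime to $\ell_i$. Such a subgroup lifts to characteristic zero, so by Jordan's theorem it has an abelian subgroup of bounded index. Thus $R/A$ has a dense virtually abelian subgroup, and $A=R^{\der}$.

Write $g \in R^{\circ}(\F_*)$ as $zx$, with $z \in Z$ and $x \in R^{\der}$ over an algebraic closure. For a sufficiently divisible integer $N$, independent of $g$, the elements $z^N$ and $x^N$ are well defined and rational, and $x^N \in \Phi$. The map $g \mapsto z^N$ is then a surjection of algebraic groups $R^{\circ} \to Z$ which carries $\Phi \cap R^{\circ}$ into $\Phi$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{torus}]
Let $Z_1$ and $A_1$ be the connected centralizers of $s$ in $Z$ and $R^{\der}$. Then $A_1$ is reductive and $Z_R(s)^{\circ}=Z_1A_1$. By the Lang--Weil estimates, every geometrically irreducible variety over $\F_*$ has a rational point. So $A_1$ has a Borel subgroup, and hence a Borel pair $(B_1,S_1)$, over $\F_*$. Tori are unirational, so $S_1(\F_*)$ is dense in $S_1$. The same is then true of its finite index subgroup $\Phi \cap S_1$.

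If $N$ is the number of components of $R$, the map $z \mapsto \prod_{j=0}^{N-1}s^jzs^{-j}$ sends $Z$ onto $Z_1$ and preserves $\Phi \cap Z$. So $\Phi \cap Z_1$ is dense in $Z_1$.

The natural map $R_{k_*} \to H$ is the identity on $\Phi$, and is therefore surjective. Since $\Ad(s)$ is semi-simple, a comparison of Lie algebras shows that it maps $Z_R(s)^{\circ}$ onto $M$. We take $(B,S)$ to be the image of $(Z_1B_1,Z_1S_1)$.
\end{proof}

\begin{corollary}
\label{block}
Keep this notation and let $\omega \supset k_*$ be algebraically closed. Let $W \subset \omega^n$ be an eigenspace of $s$ and let $U \subset W$ be an irreducible $M$-submodule defined over $k_*$. Assume that some weight of $U$ is not a weight of $W/U$. Then $\ms{P}(\Phi) \otimes \omega$ contains $\End(U)$.
\end{corollary}

Here endomorphisms of $U$ are extended by zero on its unique complement stable under $s$ and $M$.

\begin{proof}
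Take $(B,S)$ as in the proposition, and let $\lambda$ be the highest weight of $U$. The weights of an irreducible module are those whose dominant conjugate lies below the highest weight in the dominance order. So any module having $\lambda$ as a weight has all the weights of $U$. Hence $\lambda$ has multiplicity one in $W$.

For $t$ in a dense open subset of $S$, the eigenvalue of $st$ on the highest weight line of $U$ is thus simple on $\omega^n$. We may take $t \in \Phi$. The eigenvalue then lies in $k_*$, since $U$ and $B$ are defined over $k_*$. The resulting simple projector of $\Phi$ generates the $M$-module $\End(U)$, by Lemma~\ref{cell}. Finally, $\ms{P}(\Phi) \otimes \omega$ is stable under $\Phi$, hence under $H$ and $M$.
\end{proof}

\section{Bigness for residually dense groups}
\label{s:dense}

Let $K_i/\Q_{\ell_i}$ be extensions of bounded degree, with integers $\ms{O}_i$ and residue fields $k_i$, where again $\ell_i \to \infty$ along an ultrafilter. Fix embeddings $\ol{\Q} \to \ol{K}_i$, and write $\ol{\ms{O}}_i$ for the integers of $\ol{K}_i$. Let $\Omega$, $\ms{R}$ and $\omega$ be the ultraproducts of the $\ol{K}_i$, the $\ol{\ms{O}}_i$ and the $\ol{k}_i$. Then $\ms{R}$ is a valuation ring of the algebraically closed field $\Omega$, and so is henselian. It contains $\ol{\Q}$ and has residue field $\omega$. A maximal subfield of $\ms{R}$ containing $\ol{\Q}$ maps isomorphically to $\omega$. We choose one, and regard $\omega$ as a subfield of $\ms{R}$.

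Let $\Gamma_i \subset \GL_n(\ms{O}_i)$ be closed subgroups. We call this family \emph{residually dense} if there are an irreducible algebraic subgroup $G \subset \GL_n$ over $\ol{\Q}$ and elements $y_i \in \GL_n(\ol{K}_i)$ such that:
\begin{itemize}
\item for most $i$, the group $y_i\Gamma_iy_i^{-1}$ lies in $\GL_n(\ol{\ms{O}}_i)$ and has Zariski closure $G$;
\item the ultraproduct $\Phi \subset G(\omega)$ of the reductions of these groups is dense in $G$.
\end{itemize}

\begin{proposition}
\label{transfer}
Let $\{\Gamma_i\}$ be residually dense. Let $\Gamma_i' \subset \Gamma_i$ be subgroups which contain all commutators and meet every component of the Zariski closure of $\Gamma_i$. Then for most $i$:
\begin{enumerate}
\item If $\Gamma_i$ satisfies (B4) over $K_i$, its reduction satisfies (B4) over $k_i$.
\item If $G$ satisfies (B4), the reduction of $\Gamma_i'$ satisfies (B4) over $\ol{k}_i$.
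\item If $G^{\circ}$ is irreducible, the reduction of $\Gamma_i'$ satisfies (B4) over $k_i$.
\end{enumerate}
\end{proposition}

Each of (B2) and (B4) asserts the existence of $n^2$ independent matrices of a certain kind. So each holds for an ultraproduct exactly when it holds for most factors. In particular, the reduction of $y_i\Gamma_iy_i^{-1}$ is irreducible for most $i$. Scale $y_i$ to be integral with non-zero reduction. The image of $\ol{y}_i$ is then a non-zero submodule, so $y_i \in \GL_n(\ol{\ms{O}}_i)$.

From now on we identify $\Gamma_i$ with its conjugate, so that $\Gamma_* \subset G(\ms{R})$ has reduction $\Phi$. We use the columns of $y=(y_i)$ to give $\Omega^n$ a $K_*$-structure and $\omega^n$ a $k_*$-structure. The word \emph{rational} refers to these. The reduction of a rational subspace of $\Omega^n$ is rational, as one sees factor by factor. A polynomial vanishing on $\Gamma_*$ vanishes on most $\Gamma_i$, and hence on $G$. So $G_{\Omega}$ is the Zariski closure of $\Gamma_*$, and is rational.

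\begin{lemma}
\label{constant}
Let $s=(s_i) \in \Gamma_*$, where $s_i$ has finite order prime to $\ell_i$, and let $s_0 \in G(\omega) \subset G(\ms{R})$ be its reduction. There is an $x \in G(\ms{R})$ with trivial reduction such that $x^{-1}sx$ and $s_0$ have the same eigenspaces.
\end{lemma}

\begin{proof}
Both $s$ and $s_0$ are semi-simple, and distinct eigenvalues of $s$ have distinct reductions. Put $M_0=Z_G(s_0)^{\circ}$ and consider
\[
G^{\circ} \times M_0 \to G, \qquad (x,m) \mapsto xs_0mx^{-1}.
\]
Its differential at $(1,1)$ is $(X,Y) \mapsto (\Ad(s_0)^{-1}-1)X+Y$. This is surjective, since $\Lie M_0$ is the fixed space of the semi-simple operator $\Ad(s_0)$. By Hensel's lemma $s=xs_0mx^{-1}$ for $\ms{R}$-points $x$ and $m$ with trivial reduction. The semi-simple element $s_0m$ preserves each eigenspace of $s_0$. Its eigenvalues there all have the same reduction, so they are equal. Its eigenvalues on different eigenspaces have different reductions.
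\end{proof}

\begin{proof}[Proof of Proposition~\ref{transfer}]
(1) Put $Q=(\ms{P}(\Phi) \otimes \omega) \otimes_{\omega} \Omega$. Since $\Phi$ is dense, $Q$ is stable under $G(\Omega)$. We show that $Q$ contains every simple projector $e=e_{\gamma,\alpha}$ with $\gamma \in \Gamma_*$ and $\alpha \in K_*$. This proves (1).

In the procyclic group generated by $\gamma_i$, write $\gamma_i=s_iu_i$, where $s_i$ has finite order prime to $\ell_i$ and $u_i$ generates a pro-$\ell_i$ group. This gives $\gamma=su$ in $\Gamma_*$. For every positive integer $N$, the element $u$ is an $N$th power in $Z_G(s)$. Hence $u$ lies in $M=Z_G(s)^{\circ}$. Take $s_0$, $x$ and $M_0$ as in Lemma~\ref{constant}. Semi-simple elements with the same eigenspaces have the same centralizer, so $M=xM_0x^{-1}$ over $\Omega$.

Decompose each eigenspace of $s_0$ into irreducible $M_0$-modules, giving $\omega^n=\bigoplus U_j$. The element $x^{-1}\gamma x$ preserves each $U_j \otimes \Omega$. Its simple eigenvalue $\alpha$ occurs in exactly one of them, say $U_0 \otimes \Omega$, and so
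\[
x^{-1}ex \in \End(U_0) \otimes \Omega.
\]
We check the hypotheses of Corollary~\ref{block} for $s_0$ and $U_0$. Let $W$ be the eigenspace of $s_0$ containing $U_0$. As $x^{-1}sx$ is scalar on $W \otimes \Omega$, the element $x^{-1}ux$ of $M_0(\Omega)$ has an eigenvalue on $U_0 \otimes \Omega$ which is simple on $W \otimes \Omega$. Its semi-simple part lies in a maximal torus, so some weight of $U_0$ is not a weight of $W/U_0$. Next, $x(U_0 \otimes \Omega)$ is the smallest $M$-stable subspace containing the $\alpha$-eigenline of $\gamma$. Both $M$ and this line are rational, so $x(U_0 \otimes \Omega)$ is rational. Hence so is its reduction $U_0$.

The corollary gives $\End(U_0) \otimes \Omega \subset Q$. Therefore $e \in xQx^{-1}=Q$.

(2), (3) Let $\Phi'$ be the ultraproduct of the reductions of the $\Gamma_i'$, and let $H'$ be its closure. It contains $[G,G]$ and meets every component of $G$. The connected center $Z$ of $G^{\circ}$ is the product of $[G,Z]$ and a torus central in $G$, and the latter consists of scalars. Thus $G \subset \Gm H'$. Now (2) follows from Proposition~\ref{elem-3}. In case (3) the identity component of $H'$ is irreducible, and we apply Corollary~\ref{block} to $\Phi'$, with $s=1$ and $U=\omega^n$.
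\end{proof}

\section{Residual density in compatible systems}
\label{s:sys}

We use the definitions of \cite[\S 7]{SW}. A \emph{group with Frobenii} is a profinite group $\Gamma$ with a distinguished dense family of elements, its Frobenii. Let $L$ be a set of finite places of $E$. Continuous representations $\rho_w:\Gamma \to \GL_n(E_w)$, for $w \in L$, are \emph{compatible} if two conditions hold:
\begin{itemize}
\item Each Frobenius $\phi$ has a polynomial $p_{\phi} \in E[X]$ and a cofinite set of \emph{good} places $w \in L$, at which $\ch(\rho_w(\phi))=p_{\phi}$.
\item Given finitely many places in $L$, the Frobenii good at all of them are dense.
\end{itemize}
Let $P_0$ be the set of primes all of whose places lie in $L$. We always assume that $L$ is \emph{full}, meaning that $P_0$ has Dirichlet density one.

Suppose that $\Gamma=G_F$ for a global field $F$, with Frobenii taken at the places outside a finite set $S$. We call the system \emph{arithmetic} if the following hold:
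\begin{itemize}
\item $L$ is cofinite, and contains no place above the characteristic of $F$.
\item If $v \notin S$ and $w$ have different residue characteristics, then $\rho_w$ is unramified at $v$, and $w$ is good for the Frobenius at $v$.
\item If $F$ is a number field, there is an integer $r$ such that $\rho_w$ is crystalline with Hodge--Tate weights in $[-r,r]$ at every $v \notin S$ with the same residue characteristic as $w$.
\end{itemize}
Over number fields these are the local conditions of \cite{PSW}.

In this section the $\rho_w$ are semi-simple. We begin with what we need from the theorems of Serre and Larsen.

\begin{proposition}
\label{larsen}
There are an open normal subgroup $\Gamma^{\circ}$ of $\Gamma$ and a subset $P \subset P_0$ of density one with the following properties.
\begin{enumerate}
\item For $w$ above $P_0$, the Zariski closure of $\rho_w(\Gamma^{\circ})$ is $G_w^{\circ}$.
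\item For $w$ above $\ell \in P$, the reduction of each irreducible constituent of $\rho_w|_{\Gamma^{\circ}} \otimes \ol{E}_w$ is irreducible on every open subgroup of $\Gamma^{\circ}$ of index less than $\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
As in \cite[Prop.~7.1]{SW}, the $\Q_{\ell}$-representations $\sigma_{\ell}=\bigoplus_{w \mid \ell}\rho_w$, for $\ell \in P_0$, form a semi-simple compatible system with coefficients in $\Q$. By Serre's theorem \cite[Prop.~6.14]{LP}, the inverse image $\Gamma^{\circ}$ of the identity component $R_{\ell}$ of its monodromy group is independent of $\ell$. Since $\rho_w \otimes_{E_w} \ol{E}_w$ is a summand of $\sigma_{\ell} \otimes \ol{\Q}_{\ell}$, we obtain (1).

Larsen's theorem \cite[Thm.~3.17]{Lar} states that, for $\ell$ in a set of density one, the image of $\sigma_{\ell}(\Gamma^{\circ})$ in the adjoint group of $R_{\ell}$ has hyperspecial inverse image in $R_{\ell}^{\scn}(\Q_{\ell})$. Here $R_{\ell}^{\scn}$ is the simply connected cover of $R_{\ell}^{\der}$. Write this inverse image as $\ms{H}(\Z_{\ell})$, with $\ms{H}$ semi-simple and simply connected over $\Z_{\ell}$. Let $D$ be the subgroup of $\ms{H}(\Z_{\ell})$ which maps into $\sigma_{\ell}(\Gamma^{\circ})$. It contains all commutators. For $\ell \ge 5$ the group $\ms{H}(\F_{\ell})$ is perfect and generated by elements of $\ell$-power order. Hence $D$, and each of its subgroups of index less than $\ell$, surjects onto $\ms{H}(\F_{\ell})$.

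A constituent as in (2) is an irreducible representation of $R_{\ell}^{\scn}$. Choose an $\ms{H}$-stable lattice in it, over a finite extension of $\Q_{\ell}$. For $\ell$ large in terms of $n[E:\Q]$, its reduction is absolutely irreducible under $\ms{H}(\F_{\ell})$, by \cite[Props.~3.5, 3.6]{SW}. Irreducibility of the reduction does not depend on the lattice, so (2) follows.
\end{proof}

\begin{lemma}
\label{charvar}
Let $C \subset \Gamma$ be open, and let $X_C \subset \A^n_E$ be the Zariski closure of the $p_{\phi}$ with $\phi \in C$. For every $w$, the Zariski closure of $\ch(\rho_w(C))$ is the base change of $X_C$.
\end{lemma}

\begin{proof}
Given $w$ and $w'$, the Frobenii in $C$ which are good at both are dense in $C$. Their polynomials are therefore Zariski dense in both $\ch(\rho_w(C))$ and $\ch(\rho_{w'}(C))$. So all these closures come from one $E$-subvariety of $X_C$. It contains every $p_{\phi}$ with $\phi \in C$, since $\phi$ is good somewhere.
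\end{proof}

We come to the main result of this section. Choose bases so that each $\rho_w$ is integral.

\begin{proposition}
\label{dense}
Let $\Sigma$ be one of the following sets:
\begin{enumerate}
\item[(a)] the places above $P$ at which $\rho_w$ is absolutely irreducible;
\item[(b)] for an arithmetic system, the places at which $\ol{\rho}_w$ is absolutely irreducible.
\end{enumerate}
For every non-principal ultrafilter on $\Sigma$, the family $\{\rho_w(\Gamma)\}$ is residually dense.
\end{proposition}

\begin{proof}
Most $w$ lie above $P_0$, and then $G_w$ has at most $[\Gamma:\Gamma^{\circ}]$ components. A maximal torus of $G_w$, once diagonalized, is an irreducible component of the set of invertible diagonal matrices with characteristic polynomial in $X_{\Gamma^{\circ}}$. This leaves finitely many tori. By Lemmas~\ref{finite} and~\ref{integral} we may conjugate so that, for most $w$, the representation $\rho_w$ is integral and $G_w$ is a fixed group $G$ over $\ol{\Q}$. We work in these coordinates, with the notation of \S\ref{s:dense}. Let $H$ be the closure of $\Phi$ in $G_{\omega}$. We must show that $H=G$, and we will use Proposition~\ref{maxrank}.

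Let $\ol{\rho}_*:\Gamma \to \Phi$ be the diagonal homomorphism. The surjection $\Gamma/\Gamma^{\circ} \to G/G^{\circ}$ induced by $\rho_w$ is the same for most $w$, and is also induced by $\ol{\rho}_*$. So $H$ meets every component of $G$. Each Frobenius $\phi$ is good at most places, so $\ch(\ol{\rho}_*(\phi))=p_{\phi}$. For $\gamma \in \Gamma$ and an open subgroup $\Gamma^1 \subset \Gamma^{\circ}$, Lemma~\ref{charvar} now gives
\begin{equation}
\label{eq:dim}
\dim \ch(\ol{\rho}_*(\gamma\Gamma^1)) \ge \dim X_{\gamma\Gamma^1}=\dim \ch(\ol{\rho}_*(\gamma)G^{\circ}).
\end{equation}
In particular $\dim \ch(H) \ge \rk G$. Let $c=[H:H^{\circ}]$. For $h \in H$, the polynomial $\ch(h^c)$ comes from a maximal torus of $H^{\circ}$, and it determines $\ch(h)$ up to finitely many choices. Thus $\rk H=\rk G$.

Choosing representatives for the equations of $H^{\circ}$, we see that $\Phi \cap H^{\circ}$ is the ultraproduct of groups $\ol{\rho}_w(\Gamma_w^1)$. For most $w$, here $\Gamma_w^1$ is an open normal subgroup of $\Gamma$ of index $c$ containing $\ker \ol{\rho}_w$.

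\emph{Case (a).} Let $U \subset \ol{\Q}^n$ be an irreducible $G^{\circ}$-submodule. By Proposition~\ref{larsen}, its reduction at most $w$ is irreducible under $\Gamma^{\circ} \cap \Gamma_w^1$. So $U \otimes \omega$ is irreducible under $\Phi \cap H^{\circ}$, and Proposition~\ref{maxrank}(1) applies.

\emph{Case (b).} Here $H$ is irreducible. We claim that some open subgroup $\Gamma^1 \subset \Gamma^{\circ}$ is contained in $\Gamma_w^1$ for most $w$. Granting this, each component of $H$ contains $\ol{\rho}_*(\gamma\Gamma^1)$ for some $\gamma$, because $\Gamma/\Gamma^1$ is finite. Then \eqref{eq:dim} shows that Proposition~\ref{maxrank}(2) applies. It remains to prove the claim.

Suppose that $F$ is a function field. Fix $w_0$, of residue characteristic $\ell_0$, and a finite separable extension $F'/F$ with $\rho_{w_0}(G_{F'})$ pro-$\ell_0$. Then $\rho_{w_0}$ is tame over $F'$. By Deligne \cite[Thm.~9.8]{Del}, the character of $\rho_w$ on each local Weil group is independent of $w$. So every $\rho_w$ is tame over $F'$. The tame fundamental group of a curve over a finite field is topologically finitely generated, and so has finitely many open subgroups of index at most $c$. The claim follows.

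Suppose that $F$ is a number field. By the Hermite--Minkowski theorem, it suffices to show that for most $w$ the extension cut out by $\Gamma_w^1$ is unramified above the residue characteristic $\ell$ of $w$. For each $w$ choose any inertia group $I_w$ above $\ell$. We must show that the ultraproduct of the $\ol{\rho}_w(I_w)$ lies in $H^{\circ}$. The group $\ol{\rho}_w(I_w)$ is the semi-direct product of an $\ell$-group and a cyclic group $C_w$ of order prime to $\ell$. Unipotent elements of $H$ lie in $H^{\circ}$, so we need only treat $C_*$.

Put $d=(n[E:\Q])!$ and let $\theta:I_w \to \F_{\ell^d}^{\times}$ be a fundamental character of level $d$; it is surjective. For large $\ell$, Fontaine--Laffaille theory \cite[Thm.~5.3]{FL} shows that each character of $I_w$ occurring in $\ol{\rho}_w$ has the form $\theta^{a_0+a_1\ell+\cdots+a_{d-1}\ell^{d-1}}$ with $|a_j| \le r$. So there is a homomorphism $f:\Gm^d \to \GL_n$ such that, for most $w$, the group $C_w$ is conjugate to $f(\Theta_w)$, where
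\[
\Theta_w=\{(x,x^{\ell},\ldots,x^{\ell^{d-1}}) \mid x \in \F_{\ell^d}^{\times}\}.
\]
Under this substitution a non-zero polynomial of degree less than $\ell-1$ becomes a non-zero polynomial in $x$ of degree less than $\ell^d-1$. It therefore does not vanish on $\Theta_w$. Hence $\Theta_*$ is dense in $\Gm^d$. The closure of $C_*$ is thus a torus, and lies in $H^{\circ}$.
\end{proof}

\section{Bigness for compatible systems}
\label{s:main}

We now assemble the general form of our results.

\begin{theorem}
\label{general}
Let $\{\rho_w\}_{w \in L}$ be a compatible system of semi-simple representations of a group with Frobenii $\Gamma$, with $L$ full. Let $\Gamma^{\circ}$ and $P$ be as in Proposition~\ref{larsen}. Let $\Sigma$ be either the set of places above $P$ or, if the system is arithmetic, the set of places at which $\ol{\rho}_w$ is absolutely irreducible. For all but finitely many $w \in \Sigma$, the following hold for every subgroup $\Gamma' \supset [\Gamma,\Gamma]$ with $\Gamma'\Gamma^{\circ}=\Gamma$:
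\begin{enumerate}
\item $\ol{\rho}_w(\Gamma)$ is big over $k_w$ if and only if $\rho_w(\Gamma)$ satisfies (B4) over $E_w$.
\item $\ol{\rho}_w(\Gamma')$ is big over some finite extension of $k_w$ if and only if $G_w$ satisfies (B4).
\item If $\rho_w$ is strongly irreducible then $\ol{\rho}_w(\Gamma')$ is big over $k_w$.
\end{enumerate}
\end{theorem}

\begin{proof}
The ``only if'' statements follow from Proposition~\ref{elem-2}. Each remaining statement has a hypothesis which forces $\rho_w$ to be absolutely irreducible. Suppose that one of them fails for infinitely many $w \in \Sigma$. Choose a non-principal ultrafilter containing this set, and for each such $w$ a subgroup $\Gamma'$ witnessing the failure. By Proposition~\ref{dense} the family $\{\rho_w(\Gamma)\}$ is residually dense. By Proposition~\ref{transfer} the residual group in question satisfies (B4), over the field required, for most $w$. It is then big for most $w$ by Proposition~\ref{elem-1}, a contradiction.
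\end{proof}

The conditions in Theorem~\ref{mainthm} both fail for reducible $\rho_w$, so we may semi-simplify the system. After removing finitely many primes from $P$, Theorem~\ref{general} and Proposition~\ref{cyclic} give Theorem~\ref{mainthm}, the first part of Theorem~\ref{cycthm} and Theorem~\ref{aathm}.

For a number field $F$ and large $\ell$ one may take $\Gamma'=G_{F(\zeta_{\ell})}$, which is the group that appears in \cite{CHT}. Indeed, $F(\zeta_{\ell})/F$ is totally ramified above $\ell$, while the fixed field of $\Gamma^{\circ}$ is unramified there.

\section{Compatible systems which are not big}

We first prove the second part of Theorem~\ref{cycthm}. By Proposition~\ref{elem-2} it follows from the next result.

\begin{proposition}
\label{ex-1}
Let $\Delta$ be a non-cyclic group of order $n$. Over some number field there is a compatible system of absolutely irreducible representations of dimension $n$ such that, for every $w$, the group $G_w$ has component group $\Delta$ and does not satisfy (B4).
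\end{proposition}

\begin{proof}
Let $C=\langle c \rangle$ be a maximal cyclic subgroup of $\Delta$, of order $m \ge 2$. Choose $x \notin C$ and let $\nu \in \Z[\Delta]$ be the sum of the elements of $C$. Left multiplication by $\nu(1-x)$ maps $\Q[\Delta]$ into the augmentation zero part of $\nu\Q[\Delta]$, which has dimension $n/m-1$. Its kernel therefore has dimension greater than $n/2$. The fixed space of a non-trivial element of $\Delta$ has dimension at most $n/2$. So there is a $\lambda \in \Z[\Delta]$ whose left translates are distinct and which satisfies $\nu\lambda=\nu x\lambda$.

Take a Galois extension of totally real fields with group $\Delta$, for instance inside a totally real $S_n$-extension of $\Q$. Adjoin $\sqrt{-1}$ to both fields, obtaining $F'/F$. Let $\psi$ be an algebraic Hecke character of the CM field $F'$ whose infinity type is a non-zero multiple of $\tau-\ol{\tau}$, for one embedding $\tau$. The infinity types of its $\Delta$-conjugates are linearly independent. Let $\psi_w:G_{F'} \to E_w^{\times}$ be the associated compatible system. We let $\Z[\Delta]$ act on characters through $(\delta\eta)(h)=\eta(\delta^{-1}h\delta)$. Then $(\delta\psi_w)_{\delta \in \Delta}$ has dense image in $\Gm^{\Delta}$.

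Put $\chi=(m\lambda)\psi_w$ and let $\rho_w$ be its induction to $G_F$. This is a sum of lines $V_{\delta}$, permuted regularly by $\Delta$, on which $G_{F'}$ acts by the distinct characters $\delta\chi$. So $\rho_w$ is absolutely irreducible. The closure of $\rho_w(G_{F'})$ is a quotient of $\Gm^{\Delta}$, so the component group is $\Delta$.

We claim that every simple projector of $\rho_w(G_F)$ over $\ol{E}_w$ has zero component in $\Hom(V_1,V_c)$. Suppose that a projector of $\rho_w(g)$ does not. It is a polynomial in $\rho_w(g)$, so the cyclic group generated by the image of $g$ in $\Delta$ contains $c$, and hence equals $C$. Moreover the eigenline lies in $\bigoplus_{\delta \in C}V_{\delta}$. On the sum of the lines indexed by a coset $C\delta$, the characteristic polynomial of $g$ is $X^m-(\delta\chi)(g^m)$. Since $g$ commutes with $g^m$, we have
\[
(\delta\chi)(g^m)=(\delta\lambda\psi_w)(g^m)^m=(\nu\delta\lambda\psi_w)(g^m).
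\]
The cosets $C$ and $Cx$ therefore give the same polynomial, and the eigenvalue is not simple. This proves the claim. By Proposition~\ref{elem-3}, $G_w$ does not satisfy (B4).
\end{proof}

Finally, we show that for general groups with Frobenii the exceptional set can be infinite, so that Theorem~\ref{aathm} needs some arithmetic input.

\begin{proposition}
\label{ex-2}
There are a group with Frobenii $\Gamma$ and a compatible system $\rho_{\ell}:\Gamma \to \GL_4(\Q_{\ell})$, for $\ell \ge 5$, with the following properties. Every $\rho_{\ell}$ is strongly irreducible and satisfies (B4), and every $\ol{\rho}_{\ell}$ is absolutely irreducible, but $\ol{\rho}_{\ell}(\Gamma)$ fails to be big for infinitely many $\ell$.
\end{proposition}

\begin{proof}
Choose primes $\ell_1<\ell_2<\cdots$ with $\ell_j \equiv 1 \pmod{8 \cdot j!}$. By quadratic reciprocity, each non-zero rational number is a square in $\Z_{\ell_j}^{\times}$ for all large $j$. If $\ell$ is one of the $\ell_j$, let $A_{\ell} \subset \GL_2(\Z_{\ell})$ be the group of matrices with monomial reduction. Otherwise let $A_{\ell}=\GL_2(\Z_{\ell})$. Call $a \in A=\prod_{\ell \ge 5}A_{\ell}$ a Frobenius if $\ch(a_{\ell})$ is a fixed rational polynomial for almost all $\ell$.

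We check that these are dense in the required sense. Let non-empty open sets $U_{\ell} \subset A_{\ell}$ be given for finitely many $\ell$. The map $\ch$ is open at non-scalar matrices. By weak approximation there is a separable $p \in \Q[X]$, with $p(0) \ne 0$, lying in each $\ch(U_{\ell})$. For almost all other $\ell$ we also have $p \in \ch(A_{\ell})$: use a diagonal matrix if $\ell$ is some $\ell_j$, and a companion matrix otherwise. This gives a Frobenius in the given open set which is good at the given primes.

Let $\Gamma=A \times A$, with pairs of Frobenii as its Frobenii, and put $\rho_{\ell}(a,b)=a_{\ell} \otimes b_{\ell}$. This is a compatible system, and the irreducibility assertions are clear. If $e$ and $e'$ are rank one idempotents, then $e \otimes e'$ is a simple projector of $(1+\ell^Ne) \otimes (1+\ell^Ne')$, which lies in $\rho_{\ell}(\Gamma)$ for large $N$. So (B4) holds.

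Now let $\ell=\ell_j$, let $a$ and $b$ be monomial matrices over $\F_{\ell}$, and let $v_1,v_2$ be the standard basis. If both are anti-diagonal, each eigenvalue of $a \otimes b$ is double. If one is diagonal, every polynomial in $a \otimes b$ has zero matrix entry from $v_1 \otimes v_1$ to $v_2 \otimes v_2$. So $\ol{\rho}_{\ell}(\Gamma)$ does not satisfy (B4).
\end{proof}

\begin{thebibliography}{GHTT}

\bibitem[BL]{BL} T.~Barnet-Lamb, \emph{Non-big subgroups for $l$ large}, arXiv:1006.1110.

\bibitem[BGP]{BGP} G.~B\"ockle, W.~Gajda and S.~Petersen, \emph{On the semisimplicity of reductions and adelic openness for $E$-rational compatible systems over global function fields}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1901.03654.

\bibitem[BH]{BH} G.~B\"ockle and C.-Y.~Hui, \emph{On coefficients, potentially abelian quotients, and residual irreducibility of compatible systems}, arXiv:2602.16452.

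\bibitem[BdS]{BdS} A.~Borel and J.~de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. \textbf{23} (1949).

\bibitem[CHT]{CHT} L.~Clozel, M.~Harris and R.~Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES \textbf{108} (2008).

\bibitem[Cot]{Cot} S.~Cotner, \emph{Morphisms of character varieties}, arXiv:2304.10135.

\bibitem[Del]{Del} P.~Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, in Modular functions of one variable II, Lecture Notes in Math. \textbf{349}, Springer, 1973.

\bibitem[FL]{FL} J.-M.~Fontaine and G.~Laffaille, \emph{Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982).

\bibitem[GHTT]{GHTT} R.~Guralnick, F.~Herzig, R.~Taylor and J.~Thorne, \emph{Adequate subgroups}, appendix to J.~Thorne, \emph{On the automorphy of $l$-adic Galois representations with small residual image}, J. Inst. Math. Jussieu \textbf{11} (2012).

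\bibitem[HP]{HP} E.~Hrushovski and A.~Pillay, \emph{Definable subgroups of algebraic groups over finite fields}, J. Reine Angew. Math. \textbf{462} (1995).

\bibitem[Hui]{Hui} C.-Y.~Hui, \emph{Monodromy of subrepresentations and irreducibility of low degree automorphic Galois representations}, J. London Math. Soc. \textbf{108} (2023); arXiv:2208.04002.

\bibitem[HL]{HL} C.-Y.~Hui and M.~Larsen, \emph{Maximality of Galois actions for abelian and hyper-K\"ahler varieties}, Duke Math. J. \textbf{169} (2020).

\bibitem[Lar]{Lar} M.~Larsen, \emph{Maximality of Galois actions for compatible systems}, Duke Math. J. \textbf{80} (1995).

\bibitem[LP]{LP} M.~Larsen and R.~Pink, \emph{On $\ell$-independence of algebraic monodromy groups in compatible systems of representations}, Invent. Math. \textbf{107} (1992).

\bibitem[NT]{NT} J.~Newton and J.~Thorne, \emph{Adjoint Selmer groups of automorphic Galois representations of unitary type}, J. Eur. Math. Soc. \textbf{25} (2023).

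\bibitem[Nor]{Nori} M.~Nori, \emph{On subgroups of $\GL_n(\F_p)$}, Invent. Math. \textbf{88} (1987).

\bibitem[PSW]{PSW} S.~Patrikis, A.~Snowden and A.~Wiles, \emph{Residual irreducibility of compatible systems}, Int. Math. Res. Not. (2018); arXiv:1605.03936.

\bibitem[SW]{SW} A.~Snowden and A.~Wiles, \emph{Bigness in compatible systems}, arXiv:0908.1991.

\bibitem[Wei]{Weil} A.~Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. \textbf{80} (1964).

\bibitem[Whi]{Wh} P.-J.~White, \emph{$m$-bigness in compatible systems}, arXiv:1007.0358.

\bibitem[Zar]{Zar} Yu.~Zarhin, \emph{A finiteness theorem for unpolarized abelian varieties over number fields with prescribed places of bad reduction}, Invent. Math. \textbf{79} (1985).

\end{thebibliography}

\end{document}
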